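\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sn}[1]{\mathfrak{S}_{#1}}
\newcommand{\Gh}{\mathcal{G}_h}
\newcommand{\F}{\mathcal{F}}
\newcommand{\flag}[1]{\mathrm{Fl}(\C^{#1})}
\newcommand{\hs}{\widehat{\sigma}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\lead}{in}
\DeclareMathOperator{\key}{key}
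\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A triangular pairing for lollipop Hessenberg varieties]{Permutation module decomposition for lollipop Hessenberg varieties by a triangular pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cho and Park proved that the cohomology of the regular semisimple Hessenberg variety of a lollipop graph is the direct sum of the permutation modules generated by certain symmetrized Hessenberg Schubert classes. We give a short proof of their theorem. We pair the translates of these classes with an explicit family of classes permuted by the dot action, and show that the resulting square matrix is triangular with nonzero diagonal. The proof needs neither a formula for the dot action on Hessenberg Schubert classes nor the character of the cohomology. It includes the case of the permutohedral variety, and it yields the Cho--Park expansion of the chromatic quasisymmetric function as a corollary.
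\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Shareshian and Wachs \cite{SW} attached to a graph $G$ on $[k]=\{1,\dots,k\}$ its \emph{chromatic quasisymmetric function} $X_G(\mathbf x;q)$, the generating function for the proper colorings of $G$ counted by ascents. The graphs of interest here come from \emph{Hessenberg functions}, that is, weakly increasing maps $h\colon[k]\to[k]$ with $h(i)\ge i$. The graph $G_h$ joins $i$ to $j$ whenever $i<j\le h(i)$. The same function defines a regular semisimple Hessenberg variety $\Hess(S,h)$, and the symmetric group $\Sn{k}$ acts on its cohomology by Tymoczko's dot action \cite{Tym}. Brosnan and Chow \cite{BC} and Guay-Paquet \cite{GP} showed that
\begin{equation}\label{eq:BC}
\omega X_{G_h}(\mathbf x;q)=\sum_d \ch H^{2d}(\Hess(S,h))\,q^d ,
\end{equation}
where $\ch$ is the Frobenius characteristic and $\omega$ is the usual involution on symmetric functions. Hence $X_{G_h}(\mathbf x;q)$ is $e$-positive exactly when every cohomology group is a direct sum of permutation modules $M^\lambda=\operatorname{Ind}_{\Sn{\lambda}}^{\Sn{k}}\mathbf 1$. Positivity at $q=1$ is a theorem of Hikita \cite{Hik}, and a proof of the graded statement has been announced in \cite{OAI}.

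Positivity concerns only the isomorphism type of the cohomology. Cho, Hong, and Lee proposed where to find the summands. The closures of the Bia{\l}ynicki-Birula cells give classes $\sigma_w$, $w\in\Sn{k}$, studied in \cite{CHL1}. Let $\Gh^d$ be the set of $h$-admissible permutations $w$ with $\sigma_w$ of degree $2d$; all definitions are recalled in Section~\ref{sec:prelim}.

\begin{conjecture}[\cite{CHL2}]\label{conj:CHL}
One can choose $\hs_w\in\C\Sn{k}(\sigma_w)$, for $w\in\Gh^d$, so that the modules $\C\Sn{k}(\hs_w)$ are permutation modules and $H^{2d}(\Hess(S,h))$ is their direct sum.
\end{conjecture}

The permutohedral variety was treated in \cite{CHL1}, following Chow's erasing marks conjecture, and the case $d=1$ in \cite{CHL2}. Cho and Park \cite{CP} settled the case of the function $h=h_{m,n}$ given by
\[
h(i)=\min\bigl(k,\max(m,i+1)\bigr),\qquad m\ge1,\quad n\ge0,\quad k=m+n .
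\]
Its graph is a \emph{lollipop}: a clique on $[m]$ with the path $m,m+1,\dots,k$ attached. To each admissible $w$ they assign a partition $\lambda(w)$ and a conjugate $\mathcal S_w$ of the Young subgroup $\Sn{\lambda(w)}$, and they take $\hs_w=\sum_{\tau\in\mathcal S_w}\tau\cdot\sigma_w$. Our purpose is to give a short proof of their main theorem.

\begin{thmx}[{\cite[Theorem 6.3]{CP}}]\label{thm:main}
Let $h=h_{m,n}$. For every $d$,
\[
H^{2d}(\Hess(S,h))=\bigoplus_{w\in\Gh^d}\C\Sn{k}(\hs_w).
\]
For every $w\in\Gh^d$, we have $\Stab(\hs_w)=\mathcal S_w$ and $\C\Sn{k}(\hs_w)\cong M^{\lambda(w)}$.
\end{thmx}

The next formula is an ingredient of the proof in \cite{CP}. Here it follows at once from Theorem~\ref{thm:main} and \eqref{eq:BC}.

\begin{corx}[{\cite[Theorem 5.12]{CP}}]\label{cor:e}
For $h=h_{m,n}$, we have $X_{G_h}(\mathbf x;q)=\sum_d\sum_{w\in\Gh^d}q^{d}e_{\lambda(w)}(\mathbf x)$.
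\end{corx}

Cho and Park prove that the translates of the $\hs_w$ span the cohomology. They use the formula of \cite{CHL1} for the action of a simple reflection on $\sigma_w$, and control its correction terms by a smoothness criterion and a double induction over several types of permutations. Their dimension count comes from \eqref{eq:BC} and Corollary~\ref{cor:e}, whose proof relies on the permutohedral case.

We prove linear independence instead, and none of these steps is needed. For $F\subset[k]$ with $|F|\ge m$, there is a class $y_F$ of degree two which records, at each fixed point $v$, the last letter of $v$ lying in $F$. The dot action permutes these classes. Since the Poincar\'e pairing is invariant, we can move the symmetrization from $\sigma_w$ to the $y_F$. One vanishing relation then makes the pairing matrix triangular, and a Vandermonde determinant gives its diagonal.

The method comes from the theory of Chow rings of matroids. For $m=1$, the $y_F$ are the simplicial generators of Yuzvinsky \cite{Yuz} and of Backman, Eur, and Simpson \cite{BES}, and our monomials in them form the nested basis. Triangularity arguments for that basis are due to Hampe \cite{Ham}, to \cite{BES}, and to Larson \cite{Lar}. Larson's version is the closest to ours: for $m=1$, Propositions~\ref{prop:triangular} and~\ref{prop:diagonal} are essentially his argument for a Boolean matroid. What we add is the extension to lollipops, the matching of monomials with admissible permutations, and the observation that triangularity survives symmetrization. The flags in Section~\ref{sec:diagonal} are dual to those used by Lin \cite{Lin}, who determined the dot representation for the transposed Hessenberg functions up to isomorphism. Another permutation basis for the permutohedral variety is given by Liao \cite{Liao}, and earlier $e$-expansions for lollipops appear in \cite{HNY,Tom}. Our proof does not invoke any of these results.

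Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:chains} encodes admissible permutations by weighted chains of sets. Sections~\ref{sec:classes} and~\ref{sec:diagonal} find the zeros and the diagonal of the pairing matrix, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $h=h_{m,n}$ and cohomology has complex coefficients. We write permutations as words $w=w_1\cdots w_k$. Note that a pair $i<j$ in $[k]$ satisfies $j\le h(i)$ if and only if $j\le m$ or $j=i+1$.

\subsection{Schubert cells}
The \emph{leading index} of a nonzero vector $z\in\C^k$ is the least $c$ with $z_c\ne0$. The leading indices of the vectors in a subspace $V$ form a set $\lead(V)$ of size $\dim V$. The opposite Schubert cell of $w\in\Sn{k}$ is
\[
\Omega_w^\circ=\{V_\bullet\in\flag{k}\mid \lead(V_p)=\{w_1,\dots,w_p\}\text{ for all }p\},
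\]
and $\Omega_w$ is its closure. Let $U_p$ be the set of the $p$ largest elements of $[k]$, and let $E_p$ be the span of the standard basis vectors $\mathbf e_c$, $c\in U_p$. A vector with leading index in $U_p$ lies in $E_p$, so
\begin{equation}\label{eq:lead}
U_p\subset\lead(V)\quad\Longrightarrow\quad E_p\subset V.
\end{equation}

The cohomology ring of a flag variety is generated by the classes $\xi_p=c_1(V_p/V_{p-1})$, and the Schubert varieties give a basis of its homology \cite[\S10.2]{Ful}. Applying this to $\flag{m-1}$, we fix polynomials $R_u$, for $u\in\Sn{m-1}$, such that
\begin{equation}\label{eq:dual}
\int_{\Omega_{u'}}R_u(\xi_1,\dots,\xi_{m-1})=\delta_{u,u'}\qquad(u,u'\in\Sn{m-1}).
\end{equation}
If $m\le2$, this flag variety is a point and $R_u=1$. The integral of a class of the wrong degree is always understood to be zero.

\subsection{Hessenberg varieties and the dot action}
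Let $S=\diag(s_1,\dots,s_k)$ have distinct diagonal entries. The variety $\Hess(S,h)$ consists of the flags with $SV_i\subset V_{h(i)}$ for all $i$. In our case it is
\[
X=\{V_\bullet\in\flag{k}\mid SV_{p-1}\subset V_p\text{ for }m\le p\le k\}.
\]
The diagonal torus $T$ acts on $X$. Its fixed points are the coordinate flags, which we identify with the elements of $\Sn{k}$. Let $t_c$ be the weight of $\mathbf e_c$, and let $\ell_h(w)$ count the pairs $i<j\le h(i)$ with $w_i>w_j$. We use the following standard facts.

\begin{proposition}[\cite{DPS,GKM,Tym}]\label{prop:standard}\
\begin{enumerate}
\item The variety $X$ is smooth and projective, with tangent weights $t_{v_j}-t_{v_i}$, $i<j\le h(i)$, at $v\in\Sn{k}$. It is paved by the affine spaces $\Omega_{w,h}^\circ=\Omega_w^\circ\cap X$, of codimension $\ell_h(w)$. In particular, $\dim H^*(X)=k!$.
\item Restriction to the fixed points identifies $H_T^*(X)$ with the ring of maps $\sigma\colon\Sn{k}\to\C[t_1,\dots,t_k]$ such that $t_{v_i}-t_{v_j}$ divides $\sigma(v)-\sigma(v')$ whenever $v'$ arises from $v$ by exchanging the letters in positions $i<j\le h(i)$. Moreover, $H^*(X)=H_T^*(X)/(t_1,\dots,t_k)$.
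\item The \emph{dot action} $(\pi\cdot\sigma)(v)=\sigma(\pi^{-1}v)(t_{\pi(1)},\dots,t_{\pi(k)})$ is an action of $\Sn{k}$ on $H_T^*(X)$ by graded ring automorphisms, and it descends to $H^*(X)$.
\end{enumerate}
\end{proposition}

The class $\xi_p$ has the equivariant lift $v\mapsto t_{v_p}$, so the dot action fixes it. By the localization formula \cite{AB},
\[
\int_X\sigma=\sum_{v\in\Sn{k}}\frac{\sigma(v)}{\prod_{i<j\le h(i)}(t_{v_j}-t_{v_i})}\qquad(\sigma\in H_T^*(X)).
\]
Replacing $\sigma$ by $\pi\cdot\sigma$ only permutes the variables of this polynomial, and so preserves its constant term. Therefore the pairing $\langle\sigma,\eta\rangle=\int_X\sigma\eta$ on $H^*(X)$ satisfies
\begin{equation}\label{eq:invariant}
\langle\pi\cdot\sigma,\eta\rangle=\langle\sigma,\pi^{-1}\cdot\eta\rangle .
\end{equation}

Let $\Omega_{w,h}$ be the closure of $\Omega_{w,h}^\circ$. We denote its equivariant class by $\sigma_w^T$ and its ordinary class by $\sigma_w\in H^{2\ell_h(w)}(X)$. Thus $\sigma_w^T(v)=0$ for every fixed point $v\notin\Omega_{w,h}$.

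\subsection{Module generators}
A permutation $w$ is \emph{$h$-admissible} if $w^{-1}(w_j+1)\le h(j)$ whenever $w_j<k$. These permutations form the set $\Gh$, and those with $\ell_h(w)=d$ form $\Gh^d$.

\begin{definition}[{\cite[Definitions 5.2 and 6.1]{CP}}]\label{def:generators}
Let $w\in\Gh$. We say that $w$ has a \emph{bar} at $p$ if
\[
p=m-1\ \text{ and }\ w_m=\min\{w_1,\dots,w_m\},\qquad\text{or}\qquad m\le p<k\ \text{ and }\ w_p>w_{p+1}.
\]
The bar is drawn just before $w_{p+1}$. It is \emph{solid} if $p\ge m$ and there is no bar at $p-1$. The solid bars divide $w$ into blocks, whose sizes are the parts of the partition $\lambda(w)$. Let $\mathcal S_w\subset\Sn{k}$ be the subgroup preserving the set of letters of each block, and put
\[
\hs_w=\sum_{\tau\in\mathcal S_w}\tau\cdot\sigma_w .
\]
\end{definition}

\section{Admissible permutations and weighted chains}\label{sec:chains}

In this section we introduce the objects that will index the pairing matrix, and count them.

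\begin{definition}
A \emph{weighted chain} $\F$ consists of sets $\varnothing=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=[k]$ with $|F_1|\ge m$, together with integer \emph{weights} $a_1,\dots,a_r$ such that
\[
0\le a_i<|F_i|-|F_{i-1}|\ \text{ for all }i,\qquad a_i\ge1\ \text{ for }i<r.
\]
We put $f_i=|F_i|$, and call $\F$ \emph{standard} if $F_i=U_{f_i}$ for all $i$.
\end{definition}

The group $\Sn{k}$ acts on weighted chains by moving the sets and keeping the weights. Each orbit contains exactly one standard chain.

\begin{lemma}\label{lem:count}
There are $k!/(m-1)!$ weighted chains.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $1\le m\le k$ at once. There are $k$ chains with $r=1$. A chain with $r>1$ and $f_1=f$ amounts to a set $F_1$, one of $f-1$ weights $a_1$, and a weighted chain on $[k]\setminus F_1$ for the parameter $m=1$. The total is
\[
k+\sum_{f=m}^{k-1}\binom kf(f-1)(k-f)!=k+k!\sum_{f=m}^{k-1}\left(\frac1{(f-1)!}-\frac1{f!}\right)=\frac{k!}{(m-1)!}.\qedhere
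\]
\end{proof}

For a standard chain $\F$, put
\[
g_i=f_i-a_i-1,\qquad C_i=U_{f_i}\setminus U_{g_i}.
\]
Then $f_{i-1}\le g_i<f_i$, and $C_i$ consists of the $a_i+1$ smallest elements of $F_i$. Let $\theta(\F)$ be the permutation obtained from $k\,(k-1)\cdots1$ by reversing, for each $i$, the segment in positions $g_i+1,\dots,f_i$. That segment then lists $C_i$ in increasing order.

We call $p\in[0,k]$ a \emph{cut} of a permutation $w$ if $\{w_1,\dots,w_p\}=U_p$.

\begin{lemma}\label{lem:admissible}
A permutation $w$ is $h$-admissible if and only if it agrees with $\theta(\F)$ in positions $m,\dots,k$ for some standard chain $\F$. In that case $\F$ is unique, and the following hold.
\begin{enumerate}
\item An integer $p\in[m-1,k]$ fails to be a cut of $w$ exactly when $g_i<p<f_i$ for some $i$.
\item The solid bars of $w$ are at $f_1,\dots,f_{r-1}$, and $w_{f_i}=\max C_i=k-g_i$ for $1\le i\le r$.
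\end{enumerate}
\end{lemma}

\begin{proof}
We first show that admissibility is equivalent to the condition
\begin{equation}\label{eq:criterion}
\text{every $p\in[m,k-1]$ is a cut of $w$ or satisfies $w_{p+1}=w_p+1$.}
\end{equation}
Let $w$ be admissible and let $p\ge m$ not be a cut. Then some $j\le p$ has $p<w^{-1}(w_j+1)\le\max(m,j+1)$, which forces $j=p$ and $w_{p+1}=w_p+1$. If instead $w$ is not admissible, then $w_{p+1}=w_j+1$ for some $p\ge m$ and $j<p$, and this $p$ violates \eqref{eq:criterion}.

Next, the bars of an admissible $w$ are exactly its cuts in $[m-1,k-1]$. Each such cut is clearly a bar, and a bar at $p\ge m$ is a cut by \eqref{eq:criterion}. Suppose there is a bar at $m-1$, and let $p$ be the least cut with $p\ge m$. By \eqref{eq:criterion}, $w_m,\dots,w_p$ are increasing consecutive integers. They start at $\min U_p$, so $m-1$ is a cut. It follows that the solid bars are the cuts $p\in[m,k-1]$ for which $p-1$ is not a cut.

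Suppose now that $w$ agrees with $\theta(\F)$ in positions $m,\dots,k$. The two permutations have the same cuts in $[m-1,k]$, which gives (1) and \eqref{eq:criterion}. Thus $w$ is admissible, and (2) follows from (1) because $f_1\ge m$ and $a_i\ge1$ for $i<r$. By (2), $w$ determines $\F$.

Conversely, let $w$ be admissible, with solid bars at $f_1<\dots<f_{r-1}$. Put $f_0=0$ and $f_r=k$, so that every $f_i$ is a cut. Fix $i\ge1$ and let $p_0=\max(f_{i-1},m-1)$. There are two cases.
\begin{itemize}
\item Suppose $[p_0,f_i-1]$ contains a cut, and let $g_i$ be the largest one. There is no solid bar in $[p_0+1,g_i]$, so every integer in $[p_0,g_i]$ is a cut. Hence $w_p=k+1-p$ for $p_0<p\le g_i$. By \eqref{eq:criterion}, positions $g_i+1,\dots,f_i$ list $U_{f_i}\setminus U_{g_i}$ in increasing order.
\item Otherwise $i=1$, and $w_m,\dots,w_{f_1}$ are increasing consecutive integers in $U_{f_1}$. Put $g_1=k-w_{f_1}$. These letters then form a final segment of the increasing list of $U_{f_1}\setminus U_{g_1}$.
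\end{itemize}
In both cases $f_{i-1}\le g_i<f_i$ and $w_{f_i}=k-g_i$. If $i<r$, then $f_i-1$ is not a cut, so $g_i\ne f_i-1$. The sets $U_{f_i}$ and the weights $f_i-g_i-1$ therefore form a standard chain $\F$, and $w$ agrees with $\theta(\F)$ in positions $m,\dots,k$.
\end{proof}

For $w\in\Gh$, let $\F_w$ be the chain of Lemma~\ref{lem:admissible}, and let $u_w\in\Sn{m-1}$ have the same relative order as $w_1\cdots w_{m-1}$. The lemma gives a bijection
\begin{equation}\label{eq:bijection}
\Gh\longrightarrow\{\text{standard chains}\}\times\Sn{m-1},\qquad w\longmapsto(\F_w,u_w).
\end{equation}
The blocks of $w$ have letter sets $F_i\setminus F_{i-1}$, so $\Stab(\F_w)=\mathcal S_w$.

\begin{example}
Let $m=3$ and $k=7$. The standard chain with $(f_1,f_2)=(4,7)$ and $(a_1,a_2)=(2,1)$ has $C_1=\{4,5,6\}$, $C_2=\{1,2\}$, and $\theta(\F)=7456312$. It corresponds to the admissible permutations $7456\,|\,312$ and $4756\,|\,312$, shown with their solid bars.
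\end{example}

\section{The classes \texorpdfstring{$y_F$}{yF}}\label{sec:classes}

We now attach a monomial to each weighted chain and find a condition under which it annihilates $\sigma_w$. For $F\subset[k]$ with $|F|\ge m$ and $v\in\Sn{k}$, define
\[
y_F^T(v)=t_c,\qquad\text{where $c$ is the rightmost letter of $v$ that belongs to $F$.}
\]

\begin{lemma}\label{lem:y}
We have $y_F^T\in H_T^2(X)$, and $\pi\cdot y_F^T=y_{\pi F}^T$ for all $\pi\in\Sn{k}$.
\end{lemma}

\begin{proof}
Exchange the letters $v_i$ and $v_j$, where $i<j\le h(i)$. If both or neither belong to $F$, the positions occupied by $F$ stay the same, so the value of $y_F^T$ changes by $0$ or $\pm(t_{v_i}-t_{v_j})$. Suppose exactly one belongs to $F$. If $j=i+1$, the letters of $F$ keep their order. If $j\le m$, then one of the first $m$ letters is outside $F$. Since $|F|\ge m$, the rightmost letter of $F$ lies beyond position $m$ and is unaffected. In either case the value does not change. Thus Proposition~\ref{prop:standard}(2) applies.

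For the second claim, $c$ is the rightmost letter of $\pi^{-1}v$ in $F$ if and only if $\pi(c)$ is the rightmost letter of $v$ in $\pi F$.
\end{proof}

Let $y_F\in H^2(X)$ be the image of $y_F^T$. For a weighted chain $\F$, put
\[
y_\F=y_{F_1}^{a_1}\cdots y_{F_r}^{a_r}.
\]

In the rest of this section and in the next, we fix $w\in\Gh$, and the symbols $F_i,a_i,f_i,g_i,C_i$ refer to $\F_w$. Every flag $V_\bullet\in\Omega_{w,h}$ satisfies
\begin{equation}\label{eq:flags}
V_p=E_p\ \text{ for each cut $p$ of $w$},\qquad E_{g_i}\subset V_{f_i-1}\subset V_{f_i}=E_{f_i}\ \text{ for }1\le i\le r.
\end{equation}
Indeed, these conditions are closed, and they hold on $\Omega_w^\circ$ by \eqref{eq:lead}, since $w_{f_i}\notin U_{g_i}$. Applying them to coordinate flags, we obtain
\begin{equation}\label{eq:support}
\sigma_w^T(v)\ne0\quad\Longrightarrow\quad
\begin{cases}
\text{every cut of $w$ is a cut of $v$,}\\
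v_{f_i}\in C_i\ \text{ and }\ y_{F_i}^T(v)=t_{v_{f_i}}\ \text{ for }1\le i\le r.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:vanishing}
Let $G\subset F_i$ satisfy $|G|\ge m$ and $G\not\subset F_{i-1}$. Then $\sigma_w\,y_{F_i}^{a_i}\,y_G=0$.
\end{lemma}

\begin{proof}
Let $c=\min G$, so that $c\in F_i\setminus F_{i-1}$. Suppose first that $c\in C_i$. We claim that
\[
\sigma_w^T\cdot(y_G^T-t_c)\prod_{b\in C_i\setminus\{c\}}(y_{F_i}^T-t_b)=0 .
\]
Evaluate at a point $v$ with $\sigma_w^T(v)\ne0$. By \eqref{eq:support}, the rightmost letter $b$ of $v$ in $F_i$ belongs to $C_i$. If $b\ne c$, the factor indexed by $b$ vanishes. If $b=c$, then $c$ is also the rightmost letter in $G$, and $y_G^T-t_c$ vanishes. This proves the claim, and we pass to $H^*(X)$.

Suppose next that $c\notin C_i$, and put $p=k+1-c$. Then $f_{i-1}<p\le g_i$, and $p\ge m$ because $G\subset U_p$. By Lemma~\ref{lem:admissible}(1), both $p-1$ and $p$ are cuts of $w$. If $\sigma_w^T(v)\ne0$, they are cuts of $v$ too, so $v_p=c$ and $G\subset\{v_1,\dots,v_p\}$. Hence $\sigma_w^T\cdot(y_G^T-t_c)=0$, and already $\sigma_wy_G=0$.
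\end{proof}

The \emph{key} of a weighted chain $\F$ is the sequence
\[
\key(\F)=(a_r,f_{r-1},a_{r-1},f_{r-2},\dots,a_1,f_0).
\]
We order keys lexicographically. Note that the key is constant on $\Sn{k}$-orbits.

\begin{proposition}\label{prop:triangular}
If $\F'\ne\F_w$ is a weighted chain with $\sigma_w\,y_{\F'}\ne0$, then $\key(\F')<\key(\F_w)$.
\end{proposition}

\begin{proof}
Compare the list $(a_r,F_{r-1},a_{r-1},\dots,a_1,F_0)$ with the corresponding list for $\F'$. Each list ends at its only empty set, so there is a first place where they differ.

Suppose $\F'$ has a weight $a'$ there in place of $a_i$. Then $y_{F_i}^{a'}$ is a factor of $y_{\F'}$. Lemma~\ref{lem:vanishing} with $G=F_i$ forces $a'<a_i$.

Suppose $\F'$ has a set $G\subsetneq F_i$ there in place of $F_{i-1}$. If $G\ne\varnothing$, then $|G|\ge m$ and $G$ has positive weight, so $y_{F_i}^{a_i}y_G$ is a factor of $y_{\F'}$. Lemma~\ref{lem:vanishing} forces $G\subset F_{i-1}$. This inclusion also holds if $G=\varnothing$. As $G\ne F_{i-1}$, we get $|G|<f_{i-1}$.
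\end{proof}

\section{Intersection numbers}\label{sec:diagonal}

It remains to multiply $\sigma_w$ by the monomial of its own chain. The product turns out to be the class of a Schubert variety in a copy of $\flag{m-1}$.

\begin{proposition}\label{prop:diagonal}
For $w\in\Gh$ and $u\in\Sn{m-1}$, we have
\[
\int_X\sigma_w\,y_{\F_w}\,R_u(\xi_1,\dots,\xi_{m-1})=\delta_{u,u_w}.
\]
\end{proposition}

\begin{proof}
Let $P_i\cong\PP^{a_i}$ be the space of hyperplanes in $E_{f_i}/E_{g_i}$. By \eqref{eq:flags}, there is a morphism
\[
\rho\colon\Omega_{w,h}\longrightarrow P_1\times\dots\times P_r,\qquad V_\bullet\longmapsto(V_{f_i-1}/E_{g_i})_i .
\]
We represent a point $\varphi$ of the target by linear forms $\varphi_i(z)=\sum_{c\in C_i}\gamma_cz_c$. Assuming that all $\gamma_c$ are nonzero, we determine $\rho^{-1}(\varphi)\cap\Omega_{w,h}^\circ$.

Define
\[
W_p=\{z\in E_{f_i}\mid\varphi_i(S^jz)=0\text{ for }0\le j<f_i-p\}\qquad\text{if }g_i<p<f_i,
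\]
and $W_p=E_p$ for all other $p$. These spaces are nested. For $g_i<p<f_i$, the equations of $W_p$ have coefficient matrix $(\gamma_cs_c^{\,j})$, with columns indexed by $c\in C_i$. Any $f_i-p$ of its columns are independent, by the Vandermonde determinant. So $\dim W_p=p$, and none of the $f_i-p$ largest elements of $C_i$ is the leading index of a vector in $W_p$. Thus $\lead(W_p)$ is $F_i$ with those elements removed. In other words $W_\bullet\in\Omega^\circ_{\theta(\F_w)}$, and hence
\begin{equation}\label{eq:W}
\lead(W_p)=\{w_1,\dots,w_p\}\qquad\text{for }p\ge m-1.
\end{equation}
The defining equations and the $S$-stability of the $E_p$ also give $SW_{p-1}\subset W_p$ for all $p$.

We claim that
\begin{equation}\label{eq:fiber}
\rho^{-1}(\varphi)\cap\Omega_{w,h}^\circ=\{V_\bullet\in\Omega_w^\circ\mid V_p=W_p\text{ for all }p\ge m-1\}.
\end{equation}
The right side is contained in the left, since the definitions of $X$ and $\rho$ involve only the $V_p$ with $p\ge m-1$. Conversely, let $V_\bullet$ belong to the left side. We prove $V_p=W_p$ by descending induction on $p\ge m-1$. If $p$ is a cut of $w$, both spaces are $E_p$. Otherwise $g_i<p<f_i$ for some $i$. If $p=f_i-1$, the equality follows from $\rho(V_\bullet)=\varphi$. If $p<f_i-1$, then every $z\in V_p$ has $z,Sz\in V_{p+1}=W_{p+1}$, which says that $z\in W_p$. This proves \eqref{eq:fiber}.

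Identify $W_{m-1}$ with $\C^{m-1}$ by a basis with increasing leading indices. The flags with $V_p=W_p$ for all $p\ge m-1$ then form a copy of $\flag{m-1}$ in $X$, on which $\xi_1,\dots,\xi_{m-1}$ restrict to the classes of the same name. By \eqref{eq:W}, the set \eqref{eq:fiber} is the Schubert cell $\Omega_{u_w}^\circ$ of this copy. In particular, $\rho$ is dominant.

Now take $\varphi$ general. The fiber $\rho^{-1}(\varphi)$ is reduced, as we are in characteristic zero. None of its components lies in $\Omega_{w,h}\setminus\Omega_{w,h}^\circ$, since that set has smaller dimension than the irreducible variety $\Omega_{w,h}$. The fiber is therefore $\Omega_{u_w}$. The hyperplane class of $P_i$ pulls back to $\xi_{f_i}$, so the class of a point pulls back to $\prod_i\xi_{f_i}^{a_i}$. Finally, $\sigma_wy_{F_i}=\sigma_w\xi_{f_i}$ by \eqref{eq:support}. Hence
\[
\sigma_w\,y_{\F_w}=\sigma_w\prod_{i=1}^r\xi_{f_i}^{a_i}=[\rho^{-1}(\varphi)]=[\Omega_{u_w}]\qquad\text{in }H^*(X),
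\]
and the proposition follows from \eqref{eq:dual}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $I$ be the set of pairs $\beta=(\F,u)$, where $\F$ is a weighted chain and $u\in\Sn{m-1}$. The group $\Sn{k}$ acts on $I$ through the first entry. Put
\[
\key(\beta)=\key(\F),\qquad \eta_\beta=y_\F\,R_u(\xi_1,\dots,\xi_{m-1}).
\]
Lemma~\ref{lem:y} and the invariance of the $\xi_p$ give $\pi\cdot\eta_\beta=\eta_{\pi\beta}$. By \eqref{eq:bijection}, the pairs $\alpha_w=(\F_w,u_w)$, $w\in\Gh$, represent each orbit in $I$ exactly once, and $\Stab(\alpha_w)=\mathcal S_w$. Propositions~\ref{prop:triangular} and~\ref{prop:diagonal} combine to give
\begin{equation}\label{eq:unitriangular}
\langle\sigma_w,\eta_\beta\rangle=\delta_{\alpha_w,\beta}\qquad\text{whenever }\key(\beta)\ge\key(\alpha_w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\alpha=\pi\alpha_w\in I$, set $\hs_\alpha=\pi\cdot\hs_w$. This is well defined because $\mathcal S_w$ fixes $\hs_w$. Suppose that $\key(\beta)\ge\key(\alpha)$. Keys are constant on orbits, so \eqref{eq:invariant} and \eqref{eq:unitriangular} yield
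\[
\langle\hs_\alpha,\eta_\beta\rangle
=\sum_{\tau\in\mathcal S_w}\langle\sigma_w,\eta_{(\pi\tau)^{-1}\beta}\rangle
=\sum_{\tau\in\mathcal S_w}\delta_{\pi\tau\alpha_w,\beta}
=|\mathcal S_w|\,\delta_{\alpha,\beta}.
\]
If we list $I$ in weakly increasing order of keys, the matrix $(\langle\hs_\alpha,\eta_\beta\rangle)_{\alpha,\beta\in I}$ is thus lower triangular with nonzero diagonal. So the family $(\hs_\alpha)_{\alpha\in I}$ is linearly independent. By Lemma~\ref{lem:count}, $|I|=k!=\dim H^*(X)$, and the family is a basis of $H^*(X)$.

The dot action permutes this basis exactly as $\Sn{k}$ permutes $I$. Hence $\Stab(\hs_w)=\mathcal S_w$, the orbit of $\hs_w$ spans the module
\[
\C\Sn{k}(\hs_w)\cong\operatorname{Ind}_{\mathcal S_w}^{\Sn{k}}\mathbf 1\cong M^{\lambda(w)},
\]
and $H^*(X)$ is the direct sum of these modules over $w\in\Gh$. The summand of $w$ lies in degree $2\ell_h(w)$, and taking the part of degree $2d$ gives the theorem.
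\end{proof}

The same matrix shows that $(\eta_\beta)_{\beta\in I}$ is a second basis of $H^*(X)$ permuted by the dot action.

\begin{example}
Let $m=1$, $k=3$, and $d=1$, so that $\Gh^1=\{231,\,312\}$. The chain of $231$ is $\varnothing\subset\{2,3\}\subset[3]$ with weights $(1,0)$, and the chain of $312$ is $\varnothing\subset[3]$ with weight $1$. Pairing the three translates of $\hs_{231}$, followed by $\hs_{312}$, with $y_{\{1,2\}},y_{\{1,3\}},y_{\{2,3\}},y_{[3]}$ gives
\[
\begin{pmatrix}2&0&0&0\\0&2&0&0\\0&0&2&0\\2&2&2&6\end{pmatrix}.
\]
Thus $H^2(X)=\C\Sn{3}(\hs_{231})\oplus\C\Sn{3}(\hs_{312})\cong M^{(2,1)}\oplus M^{(3)}$.
\end{example}

\end{document}
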